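\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem*{teoremA}{Theorem A}
\newtheorem*{teoremB}{Theorem B}
\newtheorem*{teoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}

\newcommand{\com}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf On Attracting Cycles of the Rayleigh Quotient Iteration and of the Multishift QR Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\noindent\small We study the global dynamics of the Rayleigh quotient iteration and of the QR algorithm whose shifts are the eigenvalues of the trailing $k\times k$ block. First we prove that the complex Rayleigh quotient iteration has an attracting cycle of period three for an open set of $n\times n$ matrices whenever $n\geq 3$. Hence it is generally convergent only for $n\leq 2$. We then use a singular perturbation to pass from $k$ to $k+1$ shifts. It follows that, for every $k$, the QR algorithm with $k$ shifts stalls on an open set of Hessenberg matrices, in complex and in real arithmetic.}

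\vspace{0.5cm}
\textit{Keywords: Rayleigh quotient iteration, QR algorithm, general convergence, attracting cycles.}
\end{abstract}

\section{Introduction}

An iterative algorithm defines a family of dynamical systems, parametrized by the data of the problem. Following S.~Smale \cite{Sm}, the algorithm is called \textit{generally convergent} if it finds a solution for an open dense set of full measure of data and initial points. An attracting cycle which is not a solution rules this out, since it survives small changes of both. C.~McMullen \cite{McM} proved that no purely iterative rational algorithm for the roots of polynomials of degree at least $4$ is generally convergent. On the other hand, M.~Shub and S.~Smale \cite{ShSm} showed that such algorithms exist if complex conjugation is allowed.

The standard iterations for the eigenvalue problem do use conjugation. Given a matrix $A$, the \textit{Rayleigh quotient iteration} is the map of projective space
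\begin{equation}\label{rqi}
[x]\longmapsto\big[(A-\rho(x))^{-1}x\big],\qquad \rho(x)=\frac{\la Ax,x\ra}{\la x,x\ra}.
\end{equation}
Its global behaviour for Hermitian and normal matrices was described by B.~Parlett and W.~Kahan (see \cite{PK} and \cite{Pa}). S.~Batterson and J.~Smillie proved that it converges from almost every vector if $A$ is real symmetric \cite{BS1}. They also found open sets of real matrices for which it fails on an open set of real vectors \cite{BS2}.

Such real examples do not decide what happens in complex arithmetic, because a cycle which attracts in the real directions may repel in the imaginary ones (see Section \ref{sfinal} for an example). To our knowledge the complex case has remained open. Our first result settles it in every dimension.

\begin{teoremA}
For the Rayleigh quotient iteration over $\com$ the following statements hold.
\begin{enumerate}[(a)]
\item If $n\geq 3$, there is a non-empty open set of complex $n\times n$ matrices for which (\ref{rqi}) has an attracting cycle of period $3$. No point of the cycle is an eigenvector.
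\item If $n=2$ and $A$ has distinct eigenvalues, then every orbit starting outside a certain circle converges to an eigenvector, or stops because the shift is an eigenvalue.
\end{enumerate}
Thus the iteration is generally convergent if and only if $n\leq 2$.
\end{teoremA}

We then turn to the QR algorithm. Let $H=(h_{ij})$ be an upper Hessenberg matrix. We assume that it is \textit{unreduced}, i.e.\ that no subdiagonal entry $h_{i+1,i}$ vanishes. Let $p$ be the characteristic polynomial of its trailing $k\times k$ block. One step of the \textit{QR algorithm with $k$ shifts} is
\begin{equation}\label{qr}
p(H)=QR,\qquad H\longmapsto Q^*HQ,
\end{equation}
where $Q$ is unitary and $R$ is upper triangular. The algorithm makes progress when a subdiagonal entry becomes negligible, so that the problem splits.

The case $k=1$ is the Rayleigh shift and the case $k=2$ is the double shift of J.~Francis \cite{Fr}. Larger values of $k$ give the multishift algorithm of Z.~Bai and J.~Demmel \cite{BD}. Its local convergence was analysed by D.~Watkins and L.~Elsner \cite{WE}, who call it the generalized Rayleigh quotient strategy. Failures of the double shift were studied by S.~Batterson \cite{Ba1,Ba2} and D.~Day \cite{Day}. More recently, J.~Banks, J.~Garza-Vargas and N.~Srivastava \cite{BGS} designed different strategies, which use exceptional shifts and converge provided that their degree is large enough in terms of the eigenvector condition number. It is natural to ask whether (\ref{qr}) itself becomes generally convergent when $k$ is large. We prove that it does not, for any $k$.

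\begin{teoremB}
Let $k\geq 1$ and $n\geq k+2$. There is a non-empty open set of complex unreduced $n\times n$ Hessenberg matrices for which all iterates under (\ref{qr}) are defined and their last $k+1$ subdiagonal entries stay bounded away from zero. In particular, for $n=k+2$ no subdiagonal entry tends to zero.
\end{teoremB}

In real arithmetic, blocks of size $2$ are regarded as solved, so a genuine failure needs a block of size at least $3$ which never splits. For $k=1$ this is the setting of \cite{BS2}. For $k\geq2$ we obtain such a failure in every dimension $n>k$. This range is optimal, since for $n=k$ the shifts are the eigenvalues.

\begin{teoremC}
Let $k\geq 2$ and $n\geq k+1$. There is a non-empty open set of real unreduced $n\times n$ Hessenberg matrices for which all iterates under (\ref{qr}) are defined and their last $k$ subdiagonal entries stay bounded away from zero.
\end{teoremC}

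We include $k=2$ for completeness; the main new cases are $k=1$ over $\com$ and $k\geq 3$ over both fields. We do not decide the complex case with $n=k+1$ and $k\geq 2$. All statements concern the iteration (\ref{qr}) in exact arithmetic, without the exceptional shifts which library codes add to it.

Our method is to prescribe the cycle and the operator first, and to choose the inner product afterwards. The use of non-normality to prescribe Ritz values is familiar from the theory of Krylov methods (cf.\ \cite{DM}). Here we must also prescribe the derivative along the cycle. In suitable coordinates the holomorphic part of one step has determinant $2$, so any contraction has to come from the antiholomorphic part. We choose inner products for which the derivative of the return map is close to a nilpotent map.

Section \ref{stools} defines a vector iteration of degree $k$ and relates its attracting cycles to the QR algorithm. Section \ref{srqi} treats degree one and contains the proof of Theorem~A. In Section \ref{smulti} we show how to raise the degree, and we deduce Theorems B and C.

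\section{Preliminaries and tools}\label{stools}

Throughout the paper $\K$ denotes $\real$ or $\com$, and $V$ is a finite dimensional space over $\K$ with an inner product which is linear in the first variable. We write $[x]$ for the point of the projective space $\PP(V)$ defined by $x$. A vector is \textit{cyclic} for an operator $A$ if its images under the powers of $A$ span $V$. All derivatives are taken in the real sense.

\subsubsection*{The iteration of degree $k$}

Suppose that $x,Ax,\dots,A^{k-1}x$ are linearly independent. There is a unique monic polynomial $p_x\in\K[z]$ of degree $k$ such that
\begin{equation}\label{normal}
\la p_x(A)x,A^ix\ra=0,\qquad 0\leq i<k,
\end{equation}
since the matrix of this linear system is a Gram matrix. The polynomial $p_x$ depends only on $[x]$, and it is real analytic in $A$ and $x$. We call $r(x)=p_x(A)x$ the \textit{residual} of $x$.

The orthogonal projection of $A^kx$ to the span of $x,\dots,A^{k-1}x$ is $A^kx-r(x)$. Hence the compression of $A$ to this span has the companion matrix of $p_x$, and $p_x$ is its characteristic polynomial. On the open set where $p_x$ is defined and $p_x(A)$ is invertible, we put
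$$\RR_{A,k}([x])=[p_x(A)^{-1}x].$$
For $k=1$ we have $p_x(z)=z-\rho(x)$, so $\RR_{A,1}$ is the map (\ref{rqi}).

\subsubsection*{Attracting cycles}

A cycle of period $m$ is \textit{attracting} if the derivative of the $m$-th iterate at one of its points has spectral radius less than $1$. We use the following standard fact. It follows from the contraction principle, applied in a norm for which this derivative is a contraction.

\begin{lemma}\label{persist}
Let $F_\lambda$ be a family of maps, defined near an attracting cycle of $F_{\lambda_0}$ and jointly $C^1$ in the point and the parameter. For $\lambda$ close to $\lambda_0$, the map $F_\lambda$ has an attracting cycle of the same period which depends continuously on $\lambda$. Moreover, given a neighbourhood $N$ of the original cycle, the $F_\lambda$-orbit of any point of that cycle stays in $N$ if $\lambda$ is close enough to $\lambda_0$.
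\end{lemma}

Given a cycle $[x_0],\dots,[x_{m-1}]$ of $\RR_{A,k}$, we take indices modulo $m$ and write $p_j=p_{x_j}$ and $r_j=r(x_j)$. There are non-zero scalars $c_j$ such that
\begin{equation}\label{cj}
p_j(A)^{-1}x_j=x_{j+1}/c_j.
\end{equation}

\begin{lemma}\label{dimension}
Assume that $\RR_{A,k}$ has an attracting cycle $[x_0],\dots,[x_{m-1}]$. Let $A'=A\oplus\Lambda$ act on the orthogonal sum $V\oplus\K$. If $\Lambda>0$ is large, the points $[x_j,0]$ form an attracting cycle of $\RR_{A',k}$.
\end{lemma}
\begin{proof}
For large $\Lambda$ we have $p_j(\Lambda)\neq0$, so $\RR_{A',k}$ is defined near the points $[x_j,0]$. It preserves $\PP(V)$ and agrees there with $\RR_{A,k}$. Its derivative is therefore block triangular. By (\ref{cj}), the block in the direction normal to $\PP(V)$ is multiplication by $c_j/p_j(\Lambda)$, which tends to $0$ as $\Lambda\to\infty$.
\end{proof}

\subsubsection*{Relation with the QR algorithm}

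The next lemma is classical (cf.\ \cite{PK}, \cite{WE} and \cite{BGS}). We recall the proof in order to fix the conventions.

\begin{lemma}\label{dictionary}
Let $H_0$ be an unreduced $n\times n$ Hessenberg matrix and let $A=H_0^*$. Suppose that the whole orbit of $[e_n]$ under $\RR_{A,k}$ is defined, and represent it by unit vectors $x_0,x_1,\dots$. Then all iterates $H_j$ of $H_0$ under (\ref{qr}) are defined and unreduced. For $1\leq q<n$, the product of the moduli of the last $q$ subdiagonal entries of $H_j$ equals
$$\Delta_q(A,x_j):=\operatorname{dist}\big(A^qx_j,\ \operatorname{span}(x_j,Ax_j,\dots,A^{q-1}x_j)\big).$$
\end{lemma}
\begin{proof}
Let $H$ be an unreduced Hessenberg matrix. The vectors $e_n,H^*e_n,\dots,(H^*)^{q-1}e_n$ span the same space as $e_{n-q+1},\dots,e_n$. The component of $(H^*)^qe_n$ along $e_{n-q}$ is the conjugate of the product of the last $q$ subdiagonal entries. This gives the formula for the pair $(H^*,e_n)$.

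The compression of $H^*$ to the span of the last $k$ basis vectors is the adjoint of the trailing block. So $p_{e_n}(H^*)=p(H)^*$, with $p$ as in (\ref{qr}). If this matrix is invertible, then $Q^*HQ=RHR^{-1}$ is again an unreduced Hessenberg matrix. Moreover $p(H)^*Qe_n=R^*e_n$ is a non-zero multiple of $e_n$, and hence $[Qe_n]=\RR_{H^*,k}([e_n])$.

By induction, $H_j^*=U_j^*AU_j$ for a unitary matrix $U_j$ with $[U_je_n]=[x_j]$. The result follows since $p_x$ and $\Delta_q$ are invariant under unitary changes of coordinates.
\end{proof}

\begin{propo}\label{transfer}
Let $\dim V=n$. Assume that $\RR_{A,k}$ has an attracting cycle, and that $x,Ax,\dots,A^qx$ are linearly independent for every point $[x]$ of the cycle. Then there is a non-empty open set of unreduced $n\times n$ Hessenberg matrices over $\K$ for which all iterates under (\ref{qr}) are defined and their last $q$ subdiagonal entries stay bounded away from zero.
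\end{propo}
\begin{proof}
Let $[x_0]$ be a point of the cycle, with $\|x_0\|=1$. By continuity and Lemma \ref{persist}, there are $\delta>0$ and an open neighbourhood $\mathcal U$ of $A$ with the following property. For every $B\in\mathcal U$, the orbit of $[x_0]$ under $\RR_{B,k}$ is defined, and $\Delta_q(B,x)\geq\delta$ for all unit vectors $x$ which represent points of this orbit.

The determinant of $x_0,Bx_0,\dots,B^{n-1}x_0$ is a non-zero polynomial in $B$. So we can choose $B\in\mathcal U$ for which $x_0$ is cyclic. Orthonormalize these vectors and list the result in reverse order. In this basis $x_0=e_n$, and $B^*$ is an unreduced Hessenberg matrix.

If $H$ is a Hessenberg matrix close to $B^*$, then $H$ is unreduced and $H^*\in\mathcal U$. By Lemma \ref{dictionary}, the product of the moduli of the last $q$ subdiagonal entries of every iterate of $H$ is at least $\delta$. Each of them is at most $\|H\|$, so each of them is bounded away from zero.
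\end{proof}

The following class of cycles is the one that we are able to carry from one degree to the next.

\begin{defin}
An attracting cycle $[x_0],\dots,[x_{m-1}]$ of $\RR_{A,k}$ is \textit{admissible} if every $x_j$ is cyclic for $A$ and the residuals $r_0,\dots,r_{m-1}$ are linearly independent.
\end{defin}

\section{Dynamics of the complex Rayleigh quotient iteration}\label{srqi}

In this section $\K=\com$ and $k=1$. We first describe a family of cycles of period $3$ in dimension $3$, and then we find an attracting one among them.

\subsection{Cycles with prescribed shifts}

Let $x_0,x_1,x_2$ be a basis of $V$, and fix $\rho_0,\rho_1,\rho_2\in\com$ and $N_0,N_1,N_2>0$. All indices are taken modulo $3$. Put $d_j=\rho_j-\rho_{j-1}$. We define an operator $A$ and a Hermitian form on $V$ by
\begin{equation}\label{model}
(A-\rho_j)x_{j+1}=x_j,\qquad \la x_j,x_j\ra=N_j,\qquad \la x_{j-1},x_j\ra=d_jN_j.
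\end{equation}
Assume for the moment that the form is positive definite. We have $Ax_j=\rho_{j-1}x_j+x_{j-1}$, and therefore $\rho(x_j)=\rho_{j-1}+d_j=\rho_j$. The characteristic polynomial of $A$ is $\prod_j(z-\rho_j)-1$, so no $\rho_j$ is an eigenvalue. Hence $[x_0],[x_1],[x_2]$ is a cycle of $\RR_{A,1}$.

It is clear from (\ref{model}) that every $x_j$ is cyclic. The residuals are
$$r_j=(A-\rho_j)x_j=x_{j-1}-d_jx_j,$$
and they are independent if $d_0d_1d_2\neq1$.

Near $[x_j]$ we use the coordinates $(u,v)\mapsto[x_j+ux_{j+1}+vx_{j+2}]$.

\begin{lemma}\label{derivative}
In these coordinates, the derivative of $\RR_{A,1}$ at $[x_j]$ is the map $(u,v)\mapsto(u',v')$ given by
$$u'=2u+a_jv+b_j\bar u+g_j\bar v,\qquad v'=v-d_{j+1}u',$$
where
$$a_j=\bar d_{j+1}\frac{N_{j+1}}{N_j}+d_jd_{j+1},\qquad
b_j=\frac{\bar d_{j+2}N_{j+2}-d_jd_{j+1}N_{j+1}}{N_j},\qquad
g_j=\frac{N_{j+2}}{N_j}-|d_j|^2.$$
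\end{lemma}
\begin{proof}
Let $h=ux_{j+1}+vx_{j+2}$. The derivative of $\rho$ at $x_j$ in the direction $h$ is
$$\dot\rho=\frac{\la(A-\rho_j)h,x_j\ra+\la r_j,h\ra}{N_j}.$$
By (\ref{model}), $(A-\rho_j)h=ux_j+v(x_{j+1}+d_{j+1}x_{j+2})$. Since $x_{j+2}=x_{j-1}$, we also have
$$\la x_{j+1},x_j\ra=\bar d_{j+1}N_{j+1},\qquad \la x_{j+2},x_j\ra=d_jN_j,$$
$$\la r_j,x_{j+1}\ra=\bar d_{j+2}N_{j+2}-d_jd_{j+1}N_{j+1},\qquad \la r_j,x_{j+2}\ra=N_{j+2}-|d_j|^2N_j.$$
Thus $\dot\rho=u+a_jv+b_j\bar u+g_j\bar v$.

To first order, the image of $x_j+h$ is
$$x_{j+1}+(A-\rho_j)^{-1}\big((u+\dot\rho)x_{j+1}+vx_{j+2}\big).$$
From $(A-\rho_j)(x_j+d_jx_{j+1})=x_{j+2}$ and $(A-\rho_j)x_{j+2}=x_{j+1}+d_{j+1}x_{j+2}$ we get, modulo $x_{j+1}$,
$$(A-\rho_j)^{-1}x_{j+2}\equiv x_j,\qquad (A-\rho_j)^{-1}x_{j+1}\equiv x_{j+2}-d_{j+1}x_j.$$
The coefficient of $x_{j+2}$ in the image is therefore $u'=u+\dot\rho$, and that of $x_j$ is $v'=v-d_{j+1}u'$.
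\end{proof}

Notice that the real determinant of this derivative is $4-|b_j|^2$. So an attracting cycle needs some $|b_j|$ to be close to $2$.

\subsection{An attracting cycle: proof of Theorem A}

\begin{propo}\label{base}
There is an operator $A$ on a complex inner product space of dimension $3$ such that $\RR_{A,1}$ has an admissible cycle of period $3$.
\end{propo}
\begin{proof}
\underline{Step 1: a limit of the derivative.} Fix $\alpha,\beta\in\com$ and $\kappa>0$ with $\kappa|\alpha|^2<1$. For $\varepsilon>0$ we take, in (\ref{model}),
$$(\rho_0,\rho_1,\rho_2)=(0,\ \varepsilon\beta,\ \varepsilon(\alpha+\beta)),\qquad (N_0,N_1,N_2)=(1,\ \varepsilon/\kappa,\ 1/\varepsilon).$$
Then $d_0=-\varepsilon(\alpha+\beta)$, $d_1=\varepsilon\beta$ and $d_2=\varepsilon\alpha$.

The Gram matrix of the vectors $x_j/\sqrt{N_j}$ has ones on the diagonal. Its other entries have moduli $|d_j|\sqrt{N_j/N_{j-1}}$. These tend to $0$ with $\varepsilon$ for $j=0,1$, and for $j=2$ the value is $|\alpha|\sqrt\kappa<1$. So for small $\varepsilon$ the form is positive definite, and also $d_0d_1d_2\neq1$. It remains to choose $\alpha,\beta,\kappa$ so that the cycle is attracting.

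As $\varepsilon\to0$, the coefficients of Lemma \ref{derivative} satisfy
\begin{align*}
(\varepsilon a_0,\ b_0,\ \varepsilon g_0)&\to(0,\ \bar\alpha,\ 1),\\
(\varepsilon a_1,\ b_1,\ \varepsilon g_1)&\to(\kappa\bar\alpha,\ -\kappa(\bar\alpha+\bar\beta+\alpha\beta),\ \kappa),\\
(\varepsilon a_2,\ b_2,\ \varepsilon g_2)&\to(0,\ 0,\ 0).
\end{align*}
Put $v=\varepsilon\nu$ in each of the three charts. The three derivatives then converge to the maps
\begin{align*}
S_0:\quad u'&=2u+\bar\alpha\bar u+\bar\nu, & \nu'&=\nu-\beta u',\\
S_1:\quad u'&=2u-\kappa(\bar\alpha+\bar\beta+\alpha\beta)\bar u+\kappa(\bar\alpha\nu+\bar\nu), & \nu'&=\nu-\alpha u',\\
S_2:\quad u'&=2u, & \nu'&=\nu+(\alpha+\beta)u'.
\end{align*}
The spectral radius is continuous. So it is enough to find $\alpha,\beta,\kappa$ with $\kappa|\alpha|^2<1$ for which $M=S_2S_1S_0$ has spectral radius less than $1$.

\medskip
\underline{Step 2: a formula for $M$.} We replace $(u,\nu)$ by the real-linear coordinates $(u,w)$, where $w=2u+\bar\alpha\bar u+\bar\nu$. The image of our point under $S_0$ is $(w,\nu_1)$, with
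$$\nu_1=\bar w-2\bar u-\alpha u-\beta w.$$
Its image under $S_1S_0$ is $(t,\nu_1-\alpha t)$. Substituting $\nu_1$ in the formula for $S_1$ gives
$$t=(2+\kappa-\kappa\bar\alpha\beta)w-\kappa(2\bar\beta+\alpha\beta)\bar w-\kappa(|\alpha|^2+2)u-3\kappa\bar\alpha\bar u.$$
Its image under $M$ is $(2t,\ \nu_1+(\alpha+2\beta)t)$. The $w$-coordinate of this point is $4t+(3\bar\alpha+2\bar\beta)\bar t+\bar\nu_1$. Writing $\sigma=2t-w$, we conclude that $M(u,w)=(u',w')$, where
\begin{equation}\label{M}
u'=w+\sigma,\qquad w'=4t+3\bar\alpha\bar t+\bar\beta\bar\sigma+w-2u-\bar\alpha\bar u,
\end{equation}
and
\begin{equation}\label{sigma}
\sigma=(3+2\kappa-2\kappa\bar\alpha\beta)w-2\kappa(2\bar\beta+\alpha\beta)\bar w-2\kappa(|\alpha|^2+2)u-6\kappa\bar\alpha\bar u.
\end{equation}

\medskip
\underline{Step 3: a nilpotent limit.} For constants $\theta,\eta\in\com$ and a large real number $L$, let
$$\kappa=\frac{3}{4L},\qquad \alpha=-2+\frac{\eta}{L},\qquad \beta=-L-\theta.$$
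Then $\kappa|\alpha|^2\to0$ as $L\to\infty$. Moreover,
$$2\kappa\bar\alpha\beta=3+\frac{3(2\theta-\bar\eta)}{2L}+O(L^{-2}),\qquad 2\bar\beta+\alpha\beta=2\theta-2\bar\theta-\eta+O(L^{-1}).$$
By (\ref{sigma}), $L\sigma$ converges to
$$\sigma_*=\tfrac32(1-2\theta+\bar\eta)\,w+\tfrac32(\eta-2\theta+2\bar\theta)\,\bar w-9(u-\bar u).$$
In particular $\sigma\to0$, $t\to w/2$ and $\bar\beta\bar\sigma\to-\bar\sigma_*$. By (\ref{M}), the map $M$ converges to
$$u'=w,\qquad w'=3w-3\bar w-2(u-\bar u)-\bar\sigma_*.$$

Now take $\theta=\frac52-\frac{i}{9}$ and $\eta=2-\frac{67i}{9}$. Then
$$\sigma_*=\left(-3+\tfrac{23}{2}i\right)w+\left(3-\tfrac{21}{2}i\right)\bar w-9(u-\bar u),$$
and the limit map becomes
$$u'=w,\qquad w'=-\tfrac{21}{2}i\,w+\tfrac{23}{2}i\,\bar w-11(u-\bar u)=22\im w+i(\re w-22\im u).$$
Let $(u_l,w_l)$, $l\geq0$, be an orbit of this map. For $l\geq1$ we have $\re w_l=22\im w_{l-1}=22\im u_l$, and so $\im w_{l+1}=0$. It follows that $w_l=0$ for $l\geq3$ and that $u_l=0$ for $l\geq 4$. The limit map is thus nilpotent, and $M$ has spectral radius less than $1$ for large $L$. We fix such an $L$ and then take $\varepsilon$ small.
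\end{proof}

\begin{proof}[Proof of Theorem A]
Start from the cycle of Proposition \ref{base} and apply Lemma \ref{dimension} $n-3$ times. In an orthonormal basis we get an $n\times n$ matrix with an attracting cycle of period $3$ which contains no eigenvector. By Lemma \ref{persist}, the same holds for all nearby matrices. This proves (a).

To prove (b), notice that replacing $A$ by $aA+b$, with $a\neq0$, does not change (\ref{rqi}). So we may assume that $A$ has eigenvalues $\pm1$, with unit eigenvectors $v_\pm$. For $x=v_++zv_-$ we have $\re\la Ax,x\ra=1-|z|^2$, and the iteration reads
$$z\longmapsto z\,\frac{\rho(x)-1}{\rho(x)+1}.$$
On a disk $|z|\leq r<1$ we have $\re\rho(x)>0$. By compactness, the last factor has modulus at most some constant smaller than $1$ on this disk. So every orbit starting in $|z|<1$ converges to $[v_+]$, unless it stops at a point where $\rho(x)=1$. The case $|z|>1$ is symmetric, and the exceptional circle is $|z|=1$.
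\end{proof}

\section{Dynamics of the multishift iteration}\label{smulti}

\subsection{Raising the degree}

We now add to $A$ one large eigenvalue and, at the same time, one more shift. The new shift lies close to the new eigenvalue, so the remaining $k$ shifts behave almost as before. In contrast with Lemma \ref{dimension}, the new coordinate does not decay. We keep it on an attracting cycle by making the new eigenvector slightly non-orthogonal to $V$.

\begin{propo}\label{raise}
Let $m\geq2$ if $\K=\real$, and $m\geq3$ if $\K=\com$. Assume that $\RR_{A,k}$ has an admissible cycle of period $m$ in dimension $n$. Then there is an operator $A'$ in dimension $n+1$ such that $\RR_{A',k+1}$ has an admissible cycle of period $m$.
\end{propo}
\begin{proof}
Let $\ell:V\to\K$ be a linear functional, to be chosen later. For $s>0$ consider on $V\oplus\K$ the operator $A_s=A\oplus s^{-1}$ and the form
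$$\la(x,y),(x',y')\ra_s=\la x,x'\ra+s^k\left(\ell(x)\bar y'+y\,\overline{\ell(x')}+y\bar y'\right).$$
The associated quadratic form is $\|x\|^2-s^k|\ell(x)|^2+s^k|y+\ell(x)|^2$, so it is positive definite for small $s$. We write $F_s$ for the map $\RR_{A_s,k+1}$ defined by this inner product.

\medskip
\underline{Step 1: the limit of $F_s$.} Every monic polynomial $P$ of degree $k+1$ can be written in a unique way as
$$-sP(z)=(1-sz)\,p(z)+t\,(sz)^k,$$
with $t\in\K$ and $p$ monic of degree $k$. Indeed, $t=-sP(1/s)$, and $p$ is then found by division. With this notation,
$$-sP(A_s)(x,y)=(Bx,\ ty),\qquad\text{where } B=(1-sA)\,p(A)+ts^kA^k.$$

The polynomials $(1-sz)z^i$, $0\leq i<k$, together with $z^k$, form a basis of the polynomials of degree at most $k$. Evaluated at $A_s$, they send $(x,y)$ to $((1-sA)A^ix,\ 0)$ and to $(A^kx,\ s^{-k}y)$. Hence the equations (\ref{normal}) in degree $k+1$ are
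\begin{align}
\la Bx,(1-sA)A^ix\ra+s^k\,ty\,\overline{\ell((1-sA)A^ix)}&=0,\qquad 0\leq i<k,\label{eq1}\\
\la Bx,A^kx\ra+\ell(Bx)\,\bar y+s^k\,ty\,\overline{\ell(A^kx)}+t|y|^2&=0.\label{eq2}
\end{align}
This is a linear system for $t$ and the lower coefficients of $p$. Its coefficients are polynomials in $s$.

Let $[x]$ be close to the given cycle and let $y\neq0$. At $s=0$ the system is block triangular and invertible. Indeed, (\ref{eq1}) says that $p=p_x$. Then $\la r(x),A^kx\ra=\|r(x)\|^2$ by (\ref{normal}), and (\ref{eq2}) gives
\begin{equation}\label{t}
t=-\frac{\|r(x)\|^2}{|y|^2}-\frac{\ell(r(x))}{y}.
\end{equation}
So, near any such point at which (\ref{t}) is non-zero, the map $F_s([x,y])=[B^{-1}x,\ y/t]$ is jointly real analytic in $[x,y]$ and $s$ up to $s=0$. Its value at $s=0$ is
$$F_0([x,y])=[p_x(A)^{-1}x,\ y/t],$$
with $t$ as in (\ref{t}). Observe that $F_0$ is a skew product over $\RR_{A,k}$, with respect to the projection $[x,y]\mapsto[x]$.

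\medskip
\underline{Step 2: an attracting cycle of $F_0$.} Let $[x_0],\dots,[x_{m-1}]$ be the given cycle and let $c_j$ be as in (\ref{cj}). Then $F_0([x_j,y])=[x_{j+1},\ c_jy/t]$. Given non-zero scalars $y_0,\dots,y_{m-1}$, put $t_j=c_jy_j/y_{j+1}$. Since the residuals are independent, we can choose $\ell$ so that
$$\ell(r_j)=-t_jy_j-\frac{\|r_j\|^2}{\bar y_j},\qquad 0\leq j<m.$$
By (\ref{t}), we then have $t=t_j$ at $(x_j,y_j)$. So the points $[x_j,y_j]$ form a cycle of $F_0$.

We compute the derivative along the fibres. For $x=x_j$ and $y=y_j(1+\xi)$, formula (\ref{t}) gives
$$t=t_j(1-\xi)+\frac{\|r_j\|^2}{|y_j|^2}\,\bar\xi+O(|\xi|^2).$$
Therefore, in the coordinate $\xi$, the derivative of $y\mapsto c_jy/t$ is
$$\xi\longmapsto2\xi+\mu_j\bar\xi,\qquad\mu_j=-\frac{\|r_j\|^2\,y_{j+1}}{c_j\,y_j\,|y_j|^2}.$$

Take $y_0=1$ and choose $y_1$ so that $\mu_0=-2$. If $\K=\real$, the derivative for $j=0$ vanishes. If $\K=\com$, it is $\xi\mapsto4i\im\xi$. In this case $m\geq3$, so we may also choose $y_2$ so that $\mu_1=2$. The derivative for $j=1$ is then $\xi\mapsto4\re\xi$, and the composition of the two vanishes. We set the remaining $y_j$ equal to $1$.

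In both cases the derivative of $F_0^m$ at $[x_0,y_0]$ is block triangular. One diagonal block is zero, and the other is the derivative of $\RR_{A,k}^m$ at $[x_0]$. So the cycle is attracting.

\medskip
\underline{Step 3: admissibility.} By Lemma \ref{persist}, for small $s>0$ the map $F_s$ has an attracting cycle of period $m$, represented by vectors $(x_j^s,y_j^s)$ which tend to $(x_j,y_j)$ as $s\to0$. For small $s$, the vector $x_j^s$ is cyclic for $A$, the number $y_j^s$ is non-zero, and $1/s$ is not an eigenvalue of $A$. Hence $(x_j^s,y_j^s)$ is cyclic for $A_s$.

The residual of this vector is $-s^{-1}(Bx_j^s,\ ty_j^s)$, where $B$ and $t$ are evaluated at the same point, and $Bx_j^s\to r_j$ as $s\to0$. So the residuals are independent for small $s$, and we can take $A'=A_s$.
\end{proof}

\subsection{Proof of Theorems B and C}\label{sfinal}

\begin{proof}[Proof of Theorem B]
Apply Proposition \ref{raise} $k-1$ times to the cycle of Proposition \ref{base}. We get an admissible cycle of period $3$ for the iteration of degree $k$ in dimension $k+2$. Its points are cyclic, so $x,Ax,\dots,A^{k+1}x$ are independent at each of them. This property is kept when we use Lemma \ref{dimension} to pass to any dimension $n\geq k+2$. The result follows from Proposition \ref{transfer} with $q=k+1$.
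\end{proof}

\begin{proof}[Proof of Theorem C]
On $\real^2$ with the standard inner product, let $Ae_1=e_2$ and $Ae_2=-2e_1$. Then $\rho(e_1)=\rho(e_2)=0$, so $[e_1],[e_2]$ is a cycle of $\RR_{A,1}$. Both vectors are cyclic, and the residuals $e_2$ and $-2e_1$ are independent.

Since $A^2=-2$, the operator $(A-\rho)^{-1}$ is a multiple of $A+\rho$. For $x=e_2+ue_1$ we have $\rho=-u/(1+u^2)$ and
$$(A+\rho)x=(-2+\rho u)e_1+(u+\rho)e_2.$$
As $u+\rho=O(u^3)$, the derivative of $\RR_{A,1}$ at $[e_2]$ is zero. Hence the cycle is attracting, and therefore admissible.

Applying Proposition \ref{raise} $k-1$ times, we get an admissible cycle of period $2$ for the real iteration of degree $k$ in dimension $k+1$. We conclude with Lemma \ref{dimension} and Proposition \ref{transfer}, with $q=k$.
\end{proof}

The last example also shows why the complex case needs a separate construction. For complex $u$, the derivatives at $[e_1]$ and $[e_2]$ are $u\mapsto-4u+\bar u$ and $u\mapsto-u+\bar u$. So this cycle has multiplier $0$ in the real direction and multiplier $10$ in the imaginary one.

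\end{document}
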